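\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{invariant}[lemma]{Invariant}
\newtheorem{fact}[lemma]{Fact}

\newcommand{\CONGEST}{\textsf{CONGEST}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\II}{\mathrm{I}}
\newcommand{\KL}{D_{\mathrm{KL}}}
\newcommand{\gT}{\mathsf{T}}
\newcommand{\gH}{\mathsf{H}}
\newcommand{\gB}{\mathsf{B}}
\newcommand{\gG}{\mathsf{G}}
\newcommand{\Gyes}{G_{\mathrm{yes}}}
\newcommand{\Gno}{G_{\mathrm{no}}}

\begin{document}

\title{The Communication Complexity of Triangle Detection\\ in Bounded-Degree Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how many rounds, and how many bits per edge, a network of maximum degree $\Delta$ needs in order to detect a triangle. Huang, Pettie, Zhang, and Zhang used Set Intersection protocols to list all triangles in $O(\Delta/\log n+\log\log\Delta)$ $\CONGEST$ rounds with high probability, and asked whether detection can be done faster. Two-party lower bounds do not settle this, because the third vertex of a triangle can help the other two. The best known multi-round lower bound, due to Danieli and Waizer, is about $\sqrt{\Delta}$ bits per edge.

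We prove that both terms of the upper bound are necessary for detection, for every $\Delta\le\log^2 n/\log\log n$. In particular:
\begin{itemize}
\item Any $r$-round detection algorithm with constant error sends $\Omega(\min\{\Delta,n^{1/r}\})$ bits over some edge. The linear dependence on $\Delta$ is optimal.
\item Any $r$-round algorithm with error $2^{-E}\ge 1/n$ needs bandwidth $\Omega(E\Delta^{12^{-r}})$, as long as $4^{12^r}\le\Delta\le\sqrt n$. This also determines the complexity of local triangle enumeration for every $\Delta$.
\item For $\Delta\le\log n/\log\log n$ we determine the round complexity of detection at every error probability between $1/n$ and $1/4$. With constant error, detection takes $O(1)$ rounds, while local enumeration takes $\Theta(\log\log\Delta)$.
\end{itemize}
\end{abstract}

\section{Introduction}\label{sect:intro}

In the $\CONGEST$ model the vertices of a graph are processors, and in each round they exchange messages of $B=\Theta(\log n)$ bits along its edges. An edge $\{u,v\}$ lies in a triangle exactly when the neighborhoods of $u$ and $v$ intersect. Finding triangles is therefore a network version of Set Disjointness and Set Intersection. We consider two forms of the problem on graphs of maximum degree $\Delta$.

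\begin{description}
\item[Triangle detection.] Every vertex outputs \emph{yes} or \emph{no}. Some vertex must say \emph{yes} if the graph has a triangle, and none may do so otherwise.
\item[Local triangle enumeration.] Every triangle must be reported by one of its own vertices, and nothing else may be reported.
\end{description}

For two parties the picture is well understood. Disjointness of $k$-element sets takes $\Theta(k)$ bits~\cite{KS92,HW07}, and there are tradeoffs between communication, rounds, and error probability~\cite{ST13,HPZZ}. These lower bounds do not carry over to a network. The common neighbor of $u$ and $v$ is itself a processor, and it can talk to both of them. Moreover, however the vertices are divided between two players, one player holds two vertices of the triangle and sees all of it.

\paragraph{History.}
Izumi and Le Gall~\cite{IL17} proved that local enumeration takes $\Omega(\Delta/\log n)$ rounds (see~\cite{HPZZ} for this form of their bound). Their argument counts the bits in the output, so it says nothing about detection. Huang, Pettie, Zhang, and Zhang~\cite[Section~5]{HPZZ} solved local enumeration in $O(\Delta/\log n+\log\log\Delta)$ rounds with probability $1-1/\mathrm{poly}(n)$. This is optimal when the first term dominates. They asked whether detection is faster, and noted that no communication lower bound was known even for two rounds. For large degrees, enumeration by arbitrary vertices takes $\tilde O(n^{1/3})$ rounds~\cite{CPSZ21}.

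The first lower bounds on the bandwidth $B$ applied to a single round~\cite{ACKL20,FGKO18}. Assadi and Sundaresan~\cite{AS25} then proved that detection takes $\Omega(\log\log n)$ rounds, and Danieli and Waizer~\cite{DW26} recently raised this to $\Omega(\log n/\log\log n)$ using graphs of degree $\log^6 n$. They show that a triangle and a $\Delta$-regular tree are indistinguishable in $r$ rounds up to error $O\big(((rB+\log n)/\sqrt\Delta)^{1/2}\big)$. This rules out algorithms that send fewer than about $\sqrt\Delta$ bits per edge. In $\CONGEST$ it gives nothing for $\Delta\le\log^2 n$. A lower bound of $n^{\Omega(1)}$ rounds would imply new circuit lower bounds~\cite{EFFKO22}.

\begin{table}[t]
\centering\small
\begin{tabular}{l|l|l|l}
{\bf Problem} & {\bf Bound} & {\bf Error} & {\bf Notes}\\\hline\hline
Local enumeration & $O(\Delta/\log n+\log\log\Delta)$ rounds & $1/\mathrm{poly}(n)$ & \cite{HPZZ}\\\hline
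Detection & $O(1)$ rounds if $\Delta\le\log n/\log\log n$ & constant & Theorem~\ref{thm:tradeoff}\\\hline
\multicolumn{4}{l}{\bf Lower Bounds\rule{0pt}{5mm}}\\\hline
Local enumeration & $\Omega(\Delta/\log n)$ rounds & constant & \cite{IL17}\\\hline
Detection & $B=\Omega(\Delta)$ if $r=1$ & constant & \cite{FGKO18}\\\hline
Detection & $\Omega(\log\log n)$ rounds & constant & \cite{AS25}\\\hline
Detection & $rB+\log n=\Omega(\sqrt\Delta)$ if $\Delta\le n^{c/r}$ & constant & \cite{DW26}\\\hline
Detection & $rB=\Omega(\Delta)$ if $\Delta\le n^{1/r}$ & constant & {\bf new}\\\hline
Detection & $\Omega(\log\log\Delta)$ rounds & $1/n$ & {\bf new}\\\hline
Local enumeration & $\Omega(\log\log\Delta)$ rounds & constant & {\bf new}\\\hline\hline
\end{tabular}
\caption{Bounds on finding triangles. Round bounds are for $B=\Theta(\log n)$, and $c>0$ is a constant.}
\end{table}

\subsection{Contributions}

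First, we show that the third vertex does not reduce the communication needed.

\begin{theorem}\label{thm:linear}
Any $r$-round algorithm with bandwidth $B$ that solves triangle detection with error probability at most $1/3$ satisfies $rB=\Omega(\min\{\Delta,n^{1/r}\})$.
\end{theorem}

This is the network analogue of the step from the $\Omega(\sqrt k)$ bound for Set Disjointness~\cite{BFS86} to the $\Omega(k)$ bound~\cite{KS92}. For unbounded degrees, it shows that two rounds require bandwidth $\Omega(\sqrt n)$ and that three rounds require $\Omega(n^{1/3})$. It also recovers the $\Omega(\log n/\log\log n)$ round bound of~\cite{DW26}, now on graphs of degree $O(\log^2 n/\log\log n)$.

Second, we prove a tradeoff between rounds, bandwidth, and error probability. It applies even when the bandwidth is much larger than the degree, where all of the bounds above are vacuous.

\begin{theorem}\label{thm:error}
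Let $20\le E\le\log n$ and $4^{12^r}\le\Delta\le\sqrt n$. Any $r$-round algorithm that solves triangle detection with error probability at most $2^{-E}$ has bandwidth $B\ge E\Delta^{12^{-r}}/190$. For local enumeration, $B=\Omega(\Delta^{12^{-r}}\log n)$ holds already for error probability $1/3$.
\end{theorem}

Together these theorems show that the algorithm of Huang et al.\ is optimal in both terms.

\begin{theorem}\label{thm:main}
In $\CONGEST$, with error probability $1/n$, the round complexity of triangle detection is
\[
\Theta(\Delta/\log n+\log\log\Delta)\qquad\text{for all } 4\le\Delta\le\log^2 n/\log\log n .
\]
The same expression is the complexity of local triangle enumeration for all $4\le\Delta<n$.
\end{theorem}

\begin{proof}
The upper bound is from~\cite{HPZZ}. Theorem~\ref{thm:error}, with $E=\log n$ and degree $\min\{\Delta,\sqrt n\}$, gives $r=\Omega(\log\log\Delta)$. If $r\le\log n/(3\log\log n)$ then $n^{1/r}\ge\log^3n\gg rB$, so Theorem~\ref{thm:linear} gives $r=\Omega(\Delta/\log n)$. Larger values of $r$ satisfy this bound anyway when $\Delta\le\log^2n/\log\log n$. For local enumeration, the term $\Delta/\log n$ is necessary for every $\Delta$ by~\cite{IL17}.
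\end{proof}

Third, we match Theorem~\ref{thm:error} at every error level. Write $\log^+x=\max\{0,\log x\}$.

\begin{theorem}\label{thm:tradeoff}
Let $4\le\Delta\le\log n/\log\log n$ and $2\le E\le\log n$. In $\CONGEST$, the round complexity of triangle detection with error probability $2^{-E}$ is
\[
\Theta\left(1+\log^+\frac{\log\Delta}{\log(2\log n/E)}\right).
\]
\end{theorem}

So for these degrees the answer to the question of Huang et al.\ depends on the error. With high probability, detection is as hard as local enumeration. With constant error, it is strictly easier.

We do not narrow the gap between $\Omega(\log n/\log\log n)$ and $\tilde O(n^{1/3})$ rounds for graphs of unbounded degree.

\paragraph{Organization.}
Section~\ref{sect:prelim} fixes notation and the model. Theorems~\ref{thm:linear} and~\ref{thm:error} are proved in Sections~\ref{sect:linear} and~\ref{sect:error}, which can be read independently. Section~\ref{sect:ub} gives the algorithm for Theorem~\ref{thm:tradeoff}, and Section~\ref{sect:conclusion} lists open problems.

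\section{Preliminaries}\label{sect:prelim}

\subsection{Notational Conventions}

Logarithms are base 2 and $[a]=\{1,\ldots,a\}$. For a sequence $Y_1,Y_2,\ldots$ we write $Y_{[a]}=(Y_1,\ldots,Y_a)$. The number of vertices of a graph $G$ is $|G|$.

\subsection{Information Theory}

We use $\HH$, $\II$, and $\KL$ for entropy, mutual information, and Kullback--Leibler divergence, and we use their chain rules and the data processing inequality freely~\cite{CT06}. The \emph{deficiency} of a distribution $\nu$ on a finite set $\mathcal U$ is $\log|\mathcal U|-\HH(\nu)$.

\begin{lemma}\label{lem:info}
\begin{enumerate}
\item If an event $\mathcal A$ has $Q(\mathcal A)\le P(\mathcal A)/2$, then $P(\mathcal A)\le4\KL(P\|Q)$.
\item If $\nu$ has deficiency at most $g$ and $|\mathcal A|\le2^{-h}|\mathcal U|$ with $h>0$, then $\nu(\mathcal A)\le(g+1)/h$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), let $\alpha=P(\mathcal A)$. By data processing and the inequality $x\ln(x/y)\ge x-y$,
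\[
\KL(P\|Q)\ge\alpha+(1-\alpha)\log\frac{1-\alpha}{1-\alpha/2}\ge\alpha-\frac{\alpha}{2}\log e\ge\frac\alpha4 .
\]
For (2), conditioning on membership in $\mathcal A$ gives $\HH(\nu)\le1+\log|\mathcal U|-h\,\nu(\mathcal A)$.
\end{proof}

\subsection{Distributed Algorithms}

The network has at most $n$ vertices and need not be connected. Its vertices have distinct IDs in $[N]$, where $N=n^3$. Each vertex knows $n$, $\Delta$, its own ID, and the IDs of its neighbors. There is a shared random string, and local computation is free. An algorithm runs for $r\ge1$ rounds, and every message has exactly $B\ge1$ bits. The network \emph{accepts} if some vertex says \emph{yes}. (If IDs are restricted to $[n]$, apply our lower bounds with $n^{1/3}$ in place of $n$. Theorems~\ref{thm:main} and~\ref{thm:tradeoff} are unaffected.)

Private coins can be read off the shared string, so fixing that string makes the algorithm deterministic. The \emph{$t$-record} of an edge, seen from one endpoint, consists of that endpoint's ID, the other endpoint's ID, and the outgoing and incoming messages of rounds $1,\ldots,t$. If $y$ is a record, $\bar y$ is the same record seen from the other end. The message sent on an edge in round $t+1$ is a function of the $t$-record of that edge and the multiset of $t$-records of all edges at the sender. The output of a vertex is a function of its multiset of $r$-records.

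We extend these functions arbitrarily to inputs with repeated IDs, so the algorithm can be run on any assignment of IDs. When IDs are independent and uniform, a repetition occurs with probability at most $1/(2n)$.

A \emph{gadget} is a rooted tree with some \emph{open ports} at its root. We \emph{feed} a gadget by specifying an ID and a sequence of incoming messages at each open port. Together with the gadget's own IDs, this determines the execution inside it. The following rectangle property holds by induction on rounds.

\begin{fact}\label{fact:rect}
Form a network by joining open ports of gadgets. The joining edges have prescribed $t$-records if and only if every gadget has the prescribed root ID and, when fed the prescribed incoming data, sends the prescribed outgoing messages. The same holds if we also prescribe the messages that some gadgets send in round $t+1$.
\end{fact}

Thus, if the gadgets receive independent IDs, the probability of such an event is a product with one factor per gadget. Conditioned on the event, the gadgets remain independent.

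\section{A Lower Bound on Communication}\label{sect:linear}

In this section we prove Theorem~\ref{thm:linear}. Fix a deterministic $r$-round algorithm and a degree $d\ge3$. All IDs are independent and uniform.

\subsection{Structure of the Proof}

We use the hard instance of Danieli and Waizer~\cite{DW26}: a triangle $abc$ with regular trees hanging from it. We compare what $a$ sees there with what it would see if $b$ and $c$ were not adjacent.

Danieli and Waizer replace every vertex by a simulator whose two triangle edges are independent given a seed. The seed consists of the records of about $\sqrt d$ other edges, and this is where the square root is lost. We keep their idea of a simulator, and their bound on how well one edge can predict the replies on another (Lemma~\ref{lem:kl}). However, we make no attempt to render the two edges independent. Our simulator uses one of the two edges as the seed for the other, at a cost of only $O(rB/d)$.

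Suppose $b$ and $c$ were replaced by such simulators, each seeded by its edge to $a$. Then the conversation on the edge $bc$ would be an afterthought, and $a$ would see exactly a tree. The difficulty is that the simulator is only known to be accurate on views that are typical for a tree, and the triangle might produce atypical ones. This looks circular, since the view of $a$ is typical only if $b$ and $c$ are simulated accurately, and likewise for $b$ and $c$.

We break the circle by considering the \emph{first} time that any of the three simulations becomes inaccurate. Say this happens at $a$. Until then $b$ and $c$ were simulated accurately, so the view of $a$ was at most four times as likely as in a tree. In a tree, such failures are rare.

\subsection{A Simulator on the Tree}

Let $\gT_t$ be the complete $(d-1)$-ary tree of depth $t$, with one open port. A \emph{branch} is a copy of $\gT_r$. A \emph{corner} is a root with two open ports, to which $d-2$ copies of $\gT_{r-1}$ are attached. Both gadgets have at most $d^r$ vertices. The network $G_\triangle$ consists of three corners joined in a triangle $abc$. The tree $G_\wedge$ is a corner with a branch attached to each open port.

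For a $t$-record $y$, let $K_t(y)$ be the probability that a branch with the root ID given in $y$, when fed the incoming data of $y$, sends the outgoing messages of $y$. For two $t$-records with the same root ID, define $F_t(y,y')$ in the same way for a corner. We have $K_0=F_0=1$. Neither function depends on the incoming messages of round $t$. We apply these functions to longer records by truncating them.

The \emph{star} is a vertex with $d$ branches attached. Let $Y_1,\ldots,Y_d$ be the $r$-records of its edges, and let $P$ be the law of $(Y_1,Y_2)$. The messages that a vertex sends in rounds $1,\ldots,r$ do not change if a copy of $\gT_{r-1}$ attached to it is extended to $\gT_r$. Hence the center of the star acts as a branch toward port 1, and as a corner toward ports 1 and 2. In particular, $P$ is also the law of the two records of the corner in $G_\wedge$.

Define a second law $Q$ on pairs of records as follows. Draw $Y_1$ from its law under $P$ and give it to a \emph{simulator}. The simulator then talks to a fresh branch, producing $Y_2$. In round $t$ it draws its message from the law, under $P$, of the round-$t$ message on port 2 given $Y_1$ and the $(t-1)$-record of port 2. If that conditional law is undefined, it sends any fixed message.

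The next lemma follows the prediction budget lemma of~\cite{DW26}, applied to a single edge.

\begin{lemma}\label{lem:kl}
$\KL(P\|Q)\le2rB/(d-1)$.
\end{lemma}
\begin{proof}
In the star, let $R_{j,0}$ be the ID across port $j$, and let $R_{j,t}$ be the message received on that port in round $t$. Let $C_{j,0}$ be the ID of the center. For $t\ge1$, let $C_{j,t}$ be the $(t-1)$-record of port $j$ together with the message sent on it in round $t$. Put
\[
\mathbf R_t=(R_{2,t},\ldots,R_{d,t}),\qquad \mathbf C_t=(R_{1,0},C_{2,t},\ldots,C_{d,t}).
\]
By Fact~\ref{fact:rect}, the entries of $\mathbf R_t$ are independent given $\mathbf C_t$. The law of $R_{j,t}$ is that of the next reply of a branch with history $C_{j,t}$, so it depends on $C_{j,t}$ alone.

Expand $\KL(P\|Q)$ by the chain rule. Reveal $Y_1$ first, and then $Y_2$ in time order, with each outgoing message before the incoming message of the same round. The terms for $Y_1$ and for the outgoing messages vanish by the definition of $Q$. The remaining terms give
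\[
\KL(P\|Q)=\sum_{t=0}^r\II(R_{2,t};Y_1\mid C_{2,t}).
\]
Ports $2,\ldots,d$ are symmetric, so
\begin{align*}
(d-1)\,\KL(P\|Q)
&=\sum_{t=0}^r\sum_{j=2}^d\big[\HH(R_{j,t}\mid C_{j,t})-\HH(R_{j,t}\mid C_{j,t},Y_1)\big]\\
&\le\sum_{t=0}^r\big[\HH(\mathbf R_t\mid\mathbf C_t)-\HH(\mathbf R_t\mid\mathbf C_t,Y_1)\big] &&\text{Independence; subadditivity.}\\
&\le\HH(Y_1\mid\mathbf C_0)\;\le\;2rB. &&\mathbf C_{t+1}\text{ determines }(\mathbf C_t,\mathbf R_t).\qedhere
\end{align*}
\end{proof}

For $1\le t\le r$, the \emph{view} $V_t$ of a corner is its pair of $t$-records with the incoming messages of round $t$ erased. Let $V_{r+1}$ be the full pair of $r$-records, and put $F_{r+1}=F_r$. By Fact~\ref{fact:rect},
\begin{equation}\label{eqn:P}
P(V_t=(y,y'))=N^{-3}F_t(y,y')\,K_{t-1}(\bar y)\,K_{t-1}(\bar y')\qquad(1\le t\le r+1).
\end{equation}

Now let $1\le t\le r$, and let $y$ be the first half of a view $V_t$. Consider the following randomized strategy for one end of an edge: draw $Y_1$ conditioned on being consistent with $y$, and run the simulator. If $y$ has probability zero, use any fixed strategy instead. Let $q_t(y'\mid y)$ be the probability that this strategy sends the outgoing messages of $y'$ when fed the incoming data of $y'$. Put $q_0=1$. Then
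\begin{equation}\label{eqn:Q}
Q(V_t=(y,y'))=N^{-3}K_t(y)\,q_t(y'\mid y)\,K_{t-1}(\bar y)\,K_{t-1}(\bar y').
\end{equation}
Call a corner \emph{good at time $t$} if its view $V_t=(y,y')$ satisfies both
\begin{equation}\label{eqn:good}
F_t(y,y')\le2K_t(y)\,q_t(y'\mid y)\qquad\text{and}\qquad F_t(y,y')\le2K_t(y')\,q_t(y\mid y').
\end{equation}
Every corner is good at time 0. Let $\tau$ be the first time $t\le r$ at which the corner is not good, and let $\tau=\infty$ if there is none. The event $\{\tau=t\}$ is determined by $V_t$.

\begin{lemma}\label{lem:rare}
$P(\tau\le r)\le\beta$, where $\beta=16rB/(d-1)$.
\end{lemma}
\begin{proof}
Let $\mathcal A$ be the set of pairs of records of positive $P$-probability for which the first inequality of~(\ref{eqn:good}) fails at some time. By~(\ref{eqn:P}) and~(\ref{eqn:Q}), the view at the first such time is more than twice as likely under $P$ as under $Q$. These first views describe disjoint events, so $Q(\mathcal A)\le P(\mathcal A)/2$. Lemmas~\ref{lem:info}(1) and~\ref{lem:kl} give $P(\mathcal A)\le8rB/(d-1)$. The second inequality is symmetric.
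\end{proof}

\subsection{Closing the Triangle}

We now run the algorithm on $G_\triangle$. Write $V_t^a$ and $\tau_a$ for the view and the failure time of corner $a$, and similarly for $b$ and $c$.

\begin{lemma}\label{lem:dominate}
For every $0\le t\le r$ and every view $v$,
\[
\Pr_{G_\triangle}\big[V^a_{t+1}=v\text{, and $b$ and $c$ are good at time $t$}\big]\le4P(V_{t+1}=v).
\]
\end{lemma}
\begin{proof}
Let $v=(y,y')$, where $y$ describes the edge $ab$ and $y'$ the edge $ac$. Let $z$ range over the $t$-records of the edge $bc$, seen from $b$, whose IDs agree with $v$. By Fact~\ref{fact:rect} and~(\ref{eqn:good}), the left side equals
\begin{align*}
&N^{-3}F_{t+1}(y,y')\sum_{z\,:\,b,c\text{ good}}F_t(\bar y,z)\,F_t(\bar y',\bar z)\\
&\qquad\le4N^{-3}F_{t+1}(y,y')\,K_t(\bar y)\,K_t(\bar y')\sum_z q_t(z\mid\bar y)\,q_t(\bar z\mid\bar y').
\end{align*}
With $y$ and $y'$ fixed, each term of the last sum is the probability that two independent strategies produce the transcript $z$ when they talk to each other. So the sum is 1, and~(\ref{eqn:P}) finishes the proof.
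\end{proof}

\begin{lemma}\label{lem:accept}
Let $p$ be the probability that some vertex in the corner of $G_\wedge$ says \emph{yes}. Then $G_\triangle$ accepts with probability at most $12p+12\beta$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:dominate} at time $t-1$, and sum over the views $V_t^a$ for which $\tau_a=t$. This gives
\[
\Pr[\tau_a=t,\ \tau_b\ge t,\ \tau_c\ge t]\le4P(\tau=t).
\]
Now sum over $t$ and over the three corners. By Lemma~\ref{lem:rare}, the probability that any corner ever fails to be good is at most $12\beta$.

Given the two $r$-records of corner $a$, the IDs inside it have the same conditional law in $G_\triangle$ as in $G_\wedge$, by Fact~\ref{fact:rect}. The same is therefore true of its outputs. By Lemma~\ref{lem:dominate} with $t=r$, the probability that $b$ and $c$ are good at time $r$ and some vertex in corner $a$ says \emph{yes} is at most $4p$. Adding this over the three corners proves the lemma.
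\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Let $d=\lfloor\min\{\Delta,(n/75)^{1/r}\}\rfloor$, so that $\min\{\Delta,n^{1/r}\}\le75(d+1)$. If $d<3$ there is nothing to prove, since $rB\ge1$.

As in~\cite{DW26}, we amplify false alarms by repetition. Let $G_0$ consist of 24 disjoint copies of $G_\wedge$, and let $G_1$ be $G_0$ together with $G_\triangle$. Both have at most $75d^r\le n$ vertices, and only $G_1$ has a triangle. For every value of the shared random string, Lemma~\ref{lem:accept} gives
\[
\Pr[G_1\text{ accepts}]-\Pr[G_0\text{ accepts}]\le(12p+12\beta)(1-p)^{24}\le\frac1{2e}+12\beta .
\]
Averaged over the shared string, the left side is at least $1/3-1/n$. Since $n\ge225$, we get $12\beta\ge1/7$, that is, $rB\ge(d-1)/1344$.
\end{proof}

\section{A Lower Bound for Small Error Probability}\label{sect:error}

In this section we prove Theorem~\ref{thm:error}. Fix a deterministic $r$-round algorithm. Let
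\[
s_r=\lfloor\Delta^{12^{-r}}\rfloor\ge4,\qquad s_t=s_{t+1}^{12}\quad(0\le t<r),
\]
so that $s_0\le\Delta$.

\subsection{Structure of the Proof}

When $B\gg\Delta$, a typical execution finds the triangle at once. Hashes of the neighborhoods expose almost every pair of non-adjacent neighbors, and the few remaining pairs can be checked in full. To hide the triangle we need an unlikely execution, in which many non-adjacent pairs look adjacent. We may use any distribution on IDs whose deficiency is a small fraction of $E$. Steering into rare executions in this way is the idea behind the two-party lower bound of~\cite{HPZZ}.

We build the execution from an imaginary clique that shrinks in every round. After $t$ rounds it has $s_t$ members. We then keep $s_{t+1}$ of them. Each survivor replaces its other clique neighbors by private impostors, which are trees whose IDs are chosen to reproduce the past messages. A vertex cannot tell which neighbors survived, so its next message says little about them. After $r$ rounds we keep three members, or just one, and the network contains one triangle, or none. The polynomial shrinkage per round resembles the recursion of Assadi and Sundaresan~\cite{AS25}. Here, though, the real triangle is hidden among apparent triangles, and we track entropy instead of statistical distance.

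One complication is that the messages a vertex sends on different edges can be strongly correlated. We handle this by giving each vertex a \emph{label} that includes the records of a few of its edges. Given the label, the other edges are nearly independent. This is the pinning technique~\cite{Mon08,RT12}, which Danieli and Waizer~\cite{DW26} used for triangle detection. We pin afresh in every round.

\subsection{Gadgets and Labels}

We define a \emph{hub} $\gH_t$ with $s_t-1$ open ports and an \emph{impostor} $\gB_t$ with one open port. Both $\gH_0$ and $\gB_0$ are single vertices. For $0\le a\le s_t-1$, let $\gG_t(a)$ be $\gH_t$ with a copy of $\gB_t$ attached to every port after the first $a$. Put
\[
\gH_{t+1}=\gG_t(s_{t+1}-1),\qquad\gB_{t+1}=\gG_t(1).
\]
All degrees are less than $s_0$, and $|\gG_r(a)|\le s_0s_1\cdots s_r\le\Delta^{12/11}$. The network $\Gno$ is the tree $\gG_r(0)$. The network $\Gyes$ consists of three copies of $\gG_r(2)$ joined in a triangle. Since $16\le n$ and $\Delta\le\sqrt n$, both have at most $n$ vertices.

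In any execution, the root of a copy of $\gH_t$ or $\gB_t$ has a \emph{level-$t$ label}, which is used only in the analysis. The level-0 label is the ID. The last $J_t$ ports of $\gH_t$ are its \emph{pins}, where $J_t$ is chosen below; they are closed in both $\gH_{t+1}$ and $\gB_{t+1}$. The level-$(t+1)$ label consists of the level-$t$ label and, for each pin:
\begin{itemize}
\item the level-$t$ label of the neighbor across the pin,
\item the messages exchanged on the pin in rounds $1,\ldots,t$, and
\item the root's message on the pin in round $t+1$.
\end{itemize}
A label contains the root's ID. It is determined by the IDs in the gadget and the data fed to its open ports.

At stage $t$ the imaginary clique is an array $D$. It has a level-$t$ label $L_i$ for each $i\in[s_t]$, and a sequence $M_{ij}$ of $t$ messages for each ordered pair $i\ne j$. Write $Y_{ij}=(L_j,M_{ij},M_{ji})$. An assignment of IDs to a gadget \emph{realizes} $L_i$ and a list of $Y_{ij}$'s, one per open port, if the following holds. When the gadget is fed the IDs in the $L_j$ and the messages $M_{ji}$, its root has label $L_i$ and sends the messages $M_{ij}$.

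We prove by induction that Invariant~\ref{inv} holds for all $t\le r$, with $\delta_t=4B/s_t^3$ and $\epsilon_t=B/s_t^4$.

\begin{invariant}\label{inv}
There are a random array $D$, whose law is invariant under permutations of $[s_t]$, and a number $\mu$, such that the following hold with $\lambda=\HH(L_1)$.
\begin{enumerate}
\item Let $\Gamma$ be a graph on a subset of $[s_t]$ with $v$ vertices and $e$ edges. Let $D_\Gamma$ consist of the labels of its vertices and the messages on its edges. Then
\[
v\lambda+2e\mu-\delta_t\le\HH(D_\Gamma)\le v\lambda+2e\mu .
\]
\item There is a sampler that takes $(L_i,(Y_{ij})_{j\ne i})$ and outputs an assignment $W$ of $\gH_t$ realizing it. The law of $W$ does not depend on the order of the $Y_{ij}$, and
\[
\HH(W\mid L_i,(Y_{ij})_{j\ne i})\ge|\gH_t|\log N-\lambda-(s_t-1)\mu-\epsilon_t .
\]
\item There is a sampler that takes $(L_i,Y_{ij})$ and outputs an assignment $U$ of $\gB_t$ realizing it, with
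\[
\HH(U\mid L_i,Y_{ij})\ge|\gB_t|\log N-\lambda-\mu-\epsilon_t .
\]
\end{enumerate}
\end{invariant}

For $t=0$, take the $L_i$ to be independent uniform IDs, so that $\lambda=\log N$, and let $\mu=0$.

Part (1) says that the clique looks almost like a system with independent labels, in which the edges evolve independently given the labels. Parts (2) and (3) say that realizing this data costs almost no entropy beyond what the data itself contains.

\subsection{The Inductive Step}

Suppose Invariant~\ref{inv} holds at stage $t$, and let $d=s_t-1$. The \emph{tree experiment} is as follows. Let $(L,Y_1,\ldots,Y_d)$ be the data of one member of the clique. Sample a hub for it. Independently for each port, sample an impostor for the data of that edge as seen from the other end.

The result is an assignment of the tree $\gG_t(0)$. By Fact~\ref{fact:rect}, its execution reproduces $(L,Y_{[d]})$. Let $W_a$ be the part of the assignment that lies in the sub-gadget $\gG_t(a)$. It realizes $(L,Y_{[a]})$.

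\begin{lemma}\label{lem:close}
For $0\le a\le d$,
\[
\HH(W_a\mid L,Y_{[a]})\ge|\gG_t(a)|\log N-\lambda-a\mu-5B/s_t^3 .
\]
\end{lemma}
\begin{proof}
Together with $(L,Y_{[a]})$, the assignment $W_a$ determines $Y_{a+1},\ldots,Y_d$. The hub and the impostors are independent given $(L,Y_{[d]})$. So the chain rule and the three parts of Invariant~\ref{inv} give
\begin{align*}
\HH(W_a\mid L,Y_{[a]})\ \ge\ &\big[(d-a)(\lambda+2\mu)-\delta_t\big]+\big[|\gH_t|\log N-\lambda-d\mu-\epsilon_t\big]\\
&+(d-a)\big[|\gB_t|\log N-\lambda-\mu-\epsilon_t\big].
\end{align*}
The right side is at least $|\gG_t(a)|\log N-\lambda-a\mu-\delta_t-s_t\epsilon_t$.
\end{proof}

Now let $t<r$ and $s=s_{t+1}$, so that $d=s^{12}-1$. In the tree experiment, let $O_j$ be the message that the root sends on port $j$ in round $t+1$. The hub sampler and the algorithm both treat the ports symmetrically. Hence the law of $(L,(Y_j,O_j)_{j\le d})$ is invariant under permuting them. Define
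\[
\phi(u)=\HH\big(O_1\mid L,Y_1,(Y_j,O_j)_{2\le j\le u+1}\big).
\]
This is a non-increasing function with values in $[0,B]$. So there is a number $J\in\{0,s,2s,\ldots,s^6-s\}$ with
\begin{equation}\label{eqn:pin}
\phi(J)-\phi(J+s)\le B/s^5 .
\end{equation}
Set $J_t=J$, and let $Z$ be the list of pairs $(Y_j,O_j)$ on the pins. The level-$(t+1)$ label of the root is $(L,Z)$.

\begin{lemma}\label{lem:hide}
$\II(Z;Y_{[s-1]}\mid L)\le(\delta_t+s^6B)/s^{11}$.
\end{lemma}
\begin{proof}
Let $b=s^{11}$. The first $b(s-1)$ ports are not pins. They split into $b$ blocks of size $s-1$, which play symmetric roles. Therefore
\begin{align*}
b\,\HH(Y_{[s-1]}\mid L,Z)
&\ge\HH(Y_{[b(s-1)]}\mid L,Z) &&\text{Subadditivity.}\\
&\ge\HH(Y_{[b(s-1)]}\mid L,Y_{\mathrm{pins}})-JB &&\text{Each $O_j$ has $B$ bits.}\\
&\ge b(s-1)(\lambda+2\mu)-\delta_t-JB. &&\text{Invariant~\ref{inv}(1).}
\end{align*}
On the other hand, $\HH(Y_{[s-1]}\mid L)\le(s-1)(\lambda+2\mu)$, by Invariant~\ref{inv}(1) and $\HH(L)=\lambda$.
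\end{proof}

\begin{lemma}\label{lem:step}
If Invariant~\ref{inv} holds at stage $t<r$, then it holds at stage $t+1$.
\end{lemma}
\begin{proof}
Restrict $D$ to the members $1,\ldots,s$. Each member $i$ independently draws $(Z_i,(O_{ij})_{j\ne i})$. It uses the conditional law of $(Z,O_{[s-1]})$ in the tree experiment, given that $(L,Y_{[s-1]})$ equals its own data in the restricted array. The new array $D'$ has labels $(L_i,Z_i)$ and messages $(M_{ij},O_{ij})$. Its law is invariant under permutations of $[s]$. The new labels have entropy $\lambda'=\lambda+\HH(Z\mid L)$, and we put $\mu'=\mu+\phi(J)$.

\emph{Part (1).} Consider the entropy that $D'_\Gamma$ adds to $D_\Gamma$. Each $Z_i$ adds at most $\HH(Z\mid L)$, and then each $O_{ij}$ adds at most $\phi(J)$. This proves the upper bound.

For the lower bound, condition on the whole restricted array. The members then draw independently. The variable $Z_i$ contributes $\HH(Z\mid L,Y_{[s-1]})$. Each $O_{ij}$ contributes at least $\phi(J+s)$, because it is conditioned on data from fewer than $J+s$ other ports. By~(\ref{eqn:pin}) and Lemma~\ref{lem:hide}, $\HH(D'_\Gamma)$ falls short of $v\lambda'+2e\mu'$ by at most
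\[
\delta_t+s\cdot\frac{\delta_t+s^6B}{s^{11}}+s^2\cdot\frac B{s^5}\;\le\;2\delta_t+\frac{2B}{s^3}\;\le\;\delta_{t+1}.
\]

\emph{Parts (2) and (3).} Let $a=s-1$ for the hub and $a=1$ for the impostor. The new sampler ignores the incoming messages of round $t+1$ and the $Z_j$ of the neighbors. What remains of its input is distributed as $(L,Y_{[a]},Z,O_{[a]})$. It outputs $W_a$, drawn from its conditional law in the tree experiment given these values.

The values $Z$ and $O_{[a]}$ are determined by $W_a$ and $Y_{[a]}$, so the output realizes the new data. Its law does not depend on the order of the open ports, by symmetry. Finally,
\[
\HH(Z,O_{[a]}\mid L,Y_{[a]})\le(\lambda'-\lambda)+a(\mu'-\mu),
\]
so Lemma~\ref{lem:close} gives
\[
\HH(W_a\mid L,Y_{[a]},Z,O_{[a]})\ge|\gG_t(a)|\log N-\lambda'-a\mu'-5B/s_t^3 .
\]
Since $5B/s_t^3=5B/s^{36}\le\epsilon_{t+1}$, both parts follow.
\end{proof}

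\subsection{The Error Probability}

\begin{lemma}\label{lem:final}
Let $E\ge20$. Suppose that under independent uniform IDs, $\Gyes$ rejects with probability at most $2^{2-E}$ and $\Gno$ accepts with probability at most $2^{2-E}$. Then $B>Es_r^3/190$.
\end{lemma}
\begin{proof}
Let $\nu_{\mathrm{no}}$ be the distribution on assignments of $\Gno$ given by the tree experiment at stage $r$. The label $L$ is a function of the assignment and has entropy $\lambda$. By Lemma~\ref{lem:close} with $a=0$, the deficiency of $\nu_{\mathrm{no}}$ is at most $5B/s_r^3$.

To define $\nu_{\mathrm{yes}}$, restrict the array $D$ of stage $r$ to three members. For each member independently, draw an assignment of $\gG_r(2)$ from the law of $W_2$ given its data. By Fact~\ref{fact:rect}, the execution on $\Gyes$ reproduces the restricted array, so that array is a function of the IDs. By Invariant~\ref{inv}(1) and Lemma~\ref{lem:close},
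\[
\HH(\nu_{\mathrm{yes}})\ge(3\lambda+6\mu-\delta_r)+3\big(|\gG_r(2)|\log N-\lambda-2\mu-5B/s_r^3\big)=|\Gyes|\log N-19B/s_r^3 .
\]

Suppose $B\le Es_r^3/190$. Then both distributions have deficiency at most $E/10$. By Lemma~\ref{lem:info}(2), the algorithm errs under each of them with probability at most $(E/10+1)/(E-2)\le1/6$. So under $\nu_{\mathrm{yes}}$, one of the three gadgets contains a vertex that says \emph{yes} with probability at least $5/18$.

The outputs in that gadget are a function of its IDs and the data on its two ports. These are distributed as $(W_2,L,Y_{[2]})$, exactly as in the sub-gadget $\gG_r(2)$ of $\Gno$. Hence $\Gno$ accepts under $\nu_{\mathrm{no}}$ with probability at least $5/18>1/6$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:error}]
Under independent uniform IDs, a detection algorithm errs on each of the two networks with probability at most $2^{-E}+1/(2n)\le\frac32\cdot2^{-E}$. So for some value of the shared string, both error probabilities are at most $2^{2-E}$. Lemma~\ref{lem:final} applies, and $s_r^3\ge\Delta^{12^{-r}}$.

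For local enumeration, let a vertex say \emph{yes} if it reports a triangle. Take $k=\lfloor n^{1/3}\rfloor$ disjoint copies of each of $\Gyes$ and $\Gno$. For large $n$ this network has at most $n$ vertices. For some value of the shared string, all copies are decided correctly with probability at least $1/2$. The copies are independent, so each errs with probability at most $1/k$. Now apply Lemma~\ref{lem:final} with $E=\log k+2$.
\end{proof}

\section{A Matching Algorithm}\label{sect:ub}

We now prove Theorem~\ref{thm:tradeoff}. The algorithm follows the degree reduction scheme of~\cite[Section~5]{HPZZ}. For detection it suffices to keep track of one triangle, which lets us stop early. Let $\ell=\log n$.

\begin{lemma}\label{lem:test}
Let $k\ge2$ and $k\log k\le\ell$. Suppose adjacent vertices $u$ and $v$ hold sets $A$ and $A'$ of at most $k$ IDs each. There is an $O(1)$-round test that either determines correctly whether $A\cap A'=\emptyset$ or announces failure. It fails with probability at most $2^{-5\ell/\sqrt k}$.
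\end{lemma}
\begin{proof}
Let $j=\lceil\sqrt k\rceil$. Draw two random hash functions from the shared string, with values of $b_1=\lceil20\ell/k\rceil$ and $b_2=\lceil20\ell/j\rceil$ bits.

First, $u$ sends the $b_1$-bit hashes of $A$. The elements of $A'$ that match one of them are the \emph{candidates}. Next, $v$ sends the $b_2$-bit hashes of its first $j$ candidates, or of all of them if there are fewer, and says whether more remain. Then there are two cases.
\begin{itemize}
\item If some element of $A$ matches one of these hashes, $u$ sends that ID. The test reports an intersection if the ID is in $A'$, and fails otherwise.
\item If nothing matches, the test reports disjointness if no candidates remain, and fails otherwise.
\end{itemize}
Every report is correct, and $O(\ell)$ bits are sent.

A failure requires either $j$ candidates outside $A$, or a collision of the second hash function on $A\cup A'$. Since $b_1\ge20\log k$, the first event has probability at most $(k^22^{-b_1})^j\le2^{-18\ell/\sqrt k}$. Since $2k^2\le2^{4\sqrt k}$ and $k\le\ell$, the second has probability at most $2k^22^{-b_2}\le2^{-6\ell/\sqrt k}$.
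\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tradeoff}]
Let $\gamma=2\ell/E\ge2$. If $E\ge20$, Theorem~\ref{thm:error} implies $\Delta^{12^{-r}}=O(\gamma)$, which gives the lower bound. If $E<20$, the claimed lower bound is $\Omega(1)$.

For the upper bound, let $k_i=\Delta^{2^{-i}}$, and let $i^*$ be the first index with $k_{i^*}\le\gamma^2$. Initially all edges are \emph{active}. Phase $i$, for $i=0,\ldots,i^*$, has three steps.
\begin{enumerate}
\item Every vertex with more than $k_i$ active edges deactivates all of them.
\item The endpoints of each active edge run the test of Lemma~\ref{lem:test} on their sets of active neighbors, with $k=k_i$ and independent hash functions. If the test reports an intersection, they say \emph{yes}.
\item An edge stays active only if its test failed.
\end{enumerate}
Each phase takes $O(1)$ rounds, and $i^*=O(1+\log^+(\log\Delta/\log\gamma))$. No vertex says \emph{yes} in a triangle-free graph.

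Now fix a triangle. In phase $i$, a given vertex has more than $k_{i+1}=\sqrt{k_i}$ failed tests with probability at most $2^{k_i}2^{-5\ell}\le n^{-4}$. Suppose this never happens at the three vertices of the triangle. Then its edges stay active until some vertex says \emph{yes}, because a test on one of them either fails or finds an intersection. In phase $i^*$, such a test fails with probability at most $2^{-5\ell/\gamma}=2^{-2.5E}$. The total error probability is at most $3i^*n^{-4}+2^{-2.5E}\le2^{-E}$.
\end{proof}

\section{Conclusions and Open Problems}\label{sect:conclusion}

Up to degree $\log^2n/\log\log n$, the high-probability complexity of triangle detection is now known to within a constant factor, and it equals that of local enumeration. The main open problem is what happens for larger degrees. Our instances cannot answer this. They have bounded arboricity, and on such graphs the triangles can be listed in $O(\log n/\log\log n)$ rounds~\cite[Section~5]{HPZZ}. Theorem~\ref{thm:linear} does show that, for $\Delta\le n^{1/r}$, no $r$-round algorithm gets by with $o(\Delta)$ bits per edge.

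Two finer questions remain. With $r$ rounds, two-party Set Disjointness costs $\Theta(k\log^{(r)}k)$ bits~\cite{ST13}. We do not know whether triangle detection must pay a similar iterated logarithm. We have also not tried to optimize the constant 12 in Theorem~\ref{thm:error}, and the exact rate at which bandwidth decreases with the number of rounds is open.

\end{document}
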